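\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{\bf A short proof of the resolvent expansion\\ on hybrid manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Pankrashkin, Roganova and Yeganefar showed that, for a Laplacian on closed surfaces joined by segments, the trace of the squared resolvent has a full expansion whose coefficients are rational in the logarithm of the spectral parameter. We derive this from the expansion of one scalar determinant. The proof uses only Green's identity and the classical heat kernel asymptotics, and it covers all self-adjoint boundary conditions.
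\end{abstract}

\section{Introduction}

The area and the Euler characteristic of a closed Riemannian surface $M$ can be read off from the resolvent of its Laplacian:
\[
\Tr(\Delta+z^2)^{-2}=\frac{\vol M}{4\pi z^2}+\frac{\chi(M)}{6z^4}+O(z^{-6}),\qquad z\to+\infty .
\]
This note concerns the counterpart of this formula for spaces of mixed dimension.

Take closed Riemannian surfaces $M_1,\dots,M_m$ and $n$ segments of lengths $l_1,\dots,l_n$. A \emph{hybrid manifold} is obtained by attaching the $N=2n$ endpoints of the segments to distinct points $q_1,\dots,q_N$ of the surfaces. A \emph{Laplace type operator} on it is a self-adjoint operator which acts as the Laplacian on each piece, with boundary conditions at the gluing points. Section~\ref{sec2} gives the precise definition. It also defines local and non-reducible boundary conditions and an integer $N_0\le N$ attached to them, which generically equals $N$.

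We prove the main result of Pankrashkin, Roganova and Yeganefar \cite[Theorem~1]{PRY}, together with its refinement in \cite[subsection~3.3]{PRY}.

\begin{theorem}\label{main}
Let $H$ be any Laplace type operator on a hybrid manifold, and let $R(z)=(H+z^2)^{-1}$.

{\rm(a)} There are unique rational functions $c_4,c_5,\dots$ such that, for all $k\ge4$ and $\alpha\in(0,1)$, as $z\to+\infty$,
\[
\Tr R^2(z)=\frac{\sum_i\vol M_i}{4\pi z^2}+\frac{\sum_j l_j}{4z^3}
+\sum_{j=4}^k\frac{c_j(\ln z^2)}{z^j}+O\Big(\frac1{z^{k+\alpha}}\Big).
\]

{\rm(b)} If the boundary conditions are local and non-reducible, then
\[
c_4(\lambda)=\frac{\sum_i\chi(M_i)}{6}+\frac N4+\frac{N_0}{\lambda}+O\Big(\frac1{\lambda^2}\Big),
\qquad\lambda\to+\infty .
\]
If in addition $N_0=N$, then every $c_j(\lambda)$ is bounded as $\lambda\to+\infty$.
\end{theorem}

The inverse spectral result \cite[Theorem~2]{PRY} follows in a few lines (subsection~\ref{ssinv}).

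\begin{theorem}\label{inverse}
For local non-reducible boundary conditions with $N_0=N$, the function $\Tr R^2$ determines the number of segments (hence whether the space is smooth), the sums $\sum\vol M_i$, $\sum l_j$, $\sum\chi(M_i)$, and the Euler characteristic of the hybrid manifold.
\end{theorem}

The proof in \cite{PRY}, which extends Roganova's thesis \cite{Rog}, treats local non-reducible conditions. It squares Krein's formula and computes the traces of the resulting integral operators. It then estimates the Green function through Gaussian bounds and Bessel functions, inverts the matrix in Krein's formula asymptotically, inserts a quoted expansion of the regularized Green function, and expands the resulting fractions in two separate cases.

We take the trace \emph{before} passing to the square. The gluing then enters only through the logarithmic derivative of a determinant $D$. Since $D$ is a polynomial in the entries of the Weyl function, it inherits their expansions, and no inverse matrix has to be computed. To divide by $D$ we only need its expansion to be non-zero. This is automatic: the resolvent difference has finite rank, which prevents $D$ from decaying faster than every power of $z$. Thus part~(a) requires no inspection of the boundary conditions, and part~(b) comes down to one $2\times2$ determinant.

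The tools are known. For the trace of a resolvent difference as a logarithmic derivative, see Behrndt, Malamud and Neidhardt \cite{BMN}. This identity was used for conical surfaces by Hillairet and Kokotov \cite{HK} and by Liou \cite{Liou}, and for one point interaction by Aissiou, Hillairet and Kokotov \cite{AHK}. The closest method is that of Kirsten, Loya and Park \cite{KLP}, who obtain resolvent expansions on conic manifolds by factoring the leading term out of a boundary determinant, combined with model problems and a parametrix. We use the same factorization. For general cone operators see Gil, Krainer and Mendoza \cite{GKM}. The contribution of this note is the short route from these ideas to Theorem~\ref{main}. No result proved in \cite{PRY} is used.

\section{Laplacians on a hybrid manifold}\label{sec2}

Throughout, $z$ is large and positive, and
\[
s=z^2,\qquad \lambda=\ln z^2,\qquad \partial=\frac{d}{d\lambda}=s\frac{d}{ds}.
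\]

\subsection{Self-adjoint extensions}

We recall the standard construction, see \cite{BG,BGP}. We work in $L^2$ of the disjoint union of the pieces and write $q_{j+N}$ for the endpoint attached to $q_j$. Let $H_0$ be the direct sum of the positive Laplacians on the surfaces and the Neumann Laplacians on the segments. Put $R_0=(H_0+s)^{-1}$, and let $G(x,y;z)$ be its kernel. Let $S$ be the restriction of $H_0$ to the functions vanishing at $q_1,\dots,q_{2N}$. The \emph{Laplace type operators} are the self-adjoint extensions of $S$. They are bounded below, because $S\ge0$ has finite deficiency indices.

The boundary maps $\Gamma_1,\Gamma_2:\DD(S^*)\to\CC^{2N}$ are defined for $j\le N$ by
\[
f(x)=-\frac{(\Gamma_1f)_j}{2\pi}\ln d(x,q_j)+(\Gamma_2f)_j+o(1),\qquad x\to q_j .
\]
For $j>N$, $(\Gamma_1f)_j$ is the outward derivative of $f$ at $q_j$, and $(\Gamma_2f)_j=f(q_j)$. These maps form a boundary triple with $\ker\Gamma_1=\DD(H_0)$. In particular, Green's identity holds:
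\begin{equation}\label{green}
\langle f,S^*g\rangle-\langle S^*f,g\rangle
=\langle\Gamma_1f,\Gamma_2g\rangle-\langle\Gamma_2f,\Gamma_1g\rangle .
\end{equation}
The self-adjoint extensions $H$ are the restrictions of $S^*$ given by
\[
A\Gamma_1f=B\Gamma_2f,\qquad A=1-\Phi,\quad B=\ii(1+\Phi),\quad \Phi\in U(2N).
\]
Multiplying $A$ and $B$ on the left by the same invertible matrix does not change $H$.

\subsection{Krein's formula}

The unique solution of $(S^*+s)f=0$, $\Gamma_1f=\xi$ is $\gamma(z)\xi=\sum_j\xi_jG(\cdot,q_j;z)$. The \emph{Weyl function} is the $2N\times2N$ matrix $Q(z)=\Gamma_2\gamma(z)$. Thus
\begin{equation}\label{entries}
Q_{ij}(z)=G(q_i,q_j;z)\qquad\text{unless } i=j\le N .
\end{equation}
The next two formulas are classical \cite{BGP}. We include the usual proof to fix the signs.

\begin{prop}\label{krein}
For large $z$ the matrix $BQ-A$ is invertible, and
\[
\frac{dQ}{ds}=-\gamma^*\gamma,\qquad R-R_0=-\gamma\,(BQ-A)^{-1}B\,\gamma^* .
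\]
\end{prop}

\begin{proof}
Applied to $\gamma(z)\xi$ and $\gamma(z_1)\eta$, identity \eqref{green} gives
$Q(z_1)-Q(z)^*=(z^2-z_1^2)\gamma(z)^*\gamma(z_1)$. Hence $Q=Q^*$, and the first formula follows as $z_1\to z$. Applied to $\gamma\xi$ and $R_0f$, it gives $\gamma^*=\Gamma_2R_0$.

If $(BQ-A)\xi=0$, then $\gamma\xi\in\ker(H+s)=\{0\}$, so $\xi=0$. Finally, $Rf=R_0f+\gamma\xi$ for some $\xi$, and the boundary condition for $Rf$ reads $A\xi=B(\gamma^*f+Q\xi)$. Solving for $\xi$ gives the second formula.
\end{proof}

\subsection{Local boundary conditions}

The following notions from \cite{PRY} are needed only in Section~\ref{sec4}. The boundary conditions are \emph{local} if $\Phi$, $A$, $B$ are direct sums of $2\times2$ blocks $\Phi_j$, $A_j$, $B_j$ acting on the coordinates $j$ and $j+N$. They are \emph{non-reducible} if no $\Phi_j$ is diagonal. With $A=(a_{ij})$ and $B=(b_{ij})$, put
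\[
\delta_j=a_{j,j+N}\,b_{j+N,j}-a_{j+N,j+N}\,b_{j,j},\qquad
N_0=\#\{j\le N:\ \delta_j\ne0\}.
\]
Replacing $(A_j,B_j)$ by $(CA_j,CB_j)$ multiplies $\delta_j$ by $\det C$, so $N_0$ depends only on $H$.

\section{The resolvent expansion}

In this section $H$ is an arbitrary Laplace type operator, and
\[
D(z)=\det\big(BQ(z)-A\big).
\]

\subsection{Reduction of $\Tr R^2$ to the determinant}

\begin{lemma}\label{det}
Let $w=\partial D/D$. For large $z$ and some $c>0$,
\begin{equation}\label{trace}
\Tr R^2=\Tr R_0^2+\frac{w-\partial w}{z^4},\qquad\qquad |D(z)|\ge c\,z^{-12N}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{krein}, cyclicity of the trace and Jacobi's formula for the derivative of a determinant,
\[
s\Tr(R-R_0)=\Tr\big((BQ-A)^{-1}B\,\partial Q\big)=w .
\]
The operator $R_0^2$ is trace class, and $R^2-R_0^2=-\frac{d}{ds}(R-R_0)$. This derivative exists in trace norm, because the difference quotients have rank at most $4N$. Hence $\Tr(R^2-R_0^2)=-\frac{d}{ds}(w/s)$, which is the first claim.

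For large $s$, the operator $R-R_0$ has rank at most $2N$ and norm at most $3/s$, so $|w|\le6N$. Integrating $\partial\ln|D|=\operatorname{Re}w\ge-6N$ with respect to $\lambda$ gives the second claim.
\end{proof}

\subsection{Pseudoasymptotic expansions}

We use the expansions of \cite{PRY}, with the added requirement that they can be differentiated termwise.

\begin{definition}\label{def}
Let $f$ be smooth for large $z$, and let $r_0,r_1,\dots$ be rational functions. We write $f\sim\sum_{k\ge0}r_k(\lambda)z^{-k}$, and say that $f$ \emph{has an expansion}, if
\[
\partial^j\Big(f-\sum_{k=0}^Kr_k(\lambda)z^{-k}\Big)=O(z^{-K})\qquad\text{for all } j,K\ge0 .
\]
\end{definition}

Note that
\begin{equation}\label{diff}
\partial\big(r(\lambda)z^{-k}\big)=\big(r'(\lambda)-\tfrac k2r(\lambda)\big)z^{-k},
\end{equation}
and that a rational function of $\lambda$ is $O(z^\varepsilon)$ for every $\varepsilon>0$. So it suffices to check the definition for large $K$. Taking one more term improves the remainder, with all its derivatives, to $O(z^{-K-\alpha})$ for every $\alpha\in(0,1)$. The coefficients of a series with such remainders are unique, since a non-zero rational function of $\lambda$ is never $O(z^{-\alpha})$.

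\begin{lemma}\label{ring}
If $f$ and $g$ have expansions, then so do $f+g$, $fg$ and $\partial f$. If $u$ has an expansion with $r_0=0$, then $(1+u)^{-1}$ has an expansion. All of these are obtained by formal calculation. Their coefficients are bounded as $\lambda\to+\infty$ if the given coefficients are.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{diff} and Leibniz's rule, using the improved remainders. For the second, $\partial^ju=O(z^{-1/2})$ for all $j\ge0$. Hence the last term in
\[
\frac1{1+u}=\sum_{k=0}^{2K}(-u)^k-\frac{u^{2K+1}}{1+u}
\]
is $O(z^{-K})$ with all its $\partial$-derivatives. Also, $u^k$ does not contribute to the terms before $z^{-k}$, so the coefficients do not depend on $K$. Finally, the rational functions bounded at infinity form a ring closed under differentiation.
\end{proof}

We also need Watson's lemma in the following form.

\begin{lemma}\label{watson}
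Let $h$ be continuous on $(0,\infty)$ and $O(t)$ at infinity, with asymptotic series $\sum_{k\ge1}h_kt^{k/2-1}$ as $t\to0$. Then, in the sense of Definition~\ref{def},
\[
\int_0^\infty e^{-st}h(t)\,dt\sim\sum_{k\ge1}\Gamma(k/2)\,h_k\,z^{-k}.
\]
\end{lemma}

\begin{proof}
The Laplace transform of $t^{k/2-1}$ is $\Gamma(k/2)z^{-k}$. For $K\ge3$, the remainder $\rho=h-\sum_{k\le K}h_kt^{k/2-1}$ satisfies $|\rho(t)|\le Ct^{(K-1)/2}$ on all of $(0,\infty)$. Therefore
\[
\Big|s^j\frac{d^j}{ds^j}\int_0^\infty e^{-st}\rho(t)\,dt\Big|
\le Cs^j\int_0^\infty e^{-st}\,t^{j+(K-1)/2}\,dt=O(z^{-K-1}).
\]
Each power of $\partial$ is a linear combination of the operators $s^j\,d^j/ds^j$.
\end{proof}

\subsection{Heat kernel coefficients and the Weyl function}

Let $P_{ij}(t)$ be the kernel of $e^{-tH_0}$ at $(q_i,q_j)$. These functions and $\Tr e^{-tH_0}$ are bounded for $t\ge1$. As $t\to0$ they have the classical asymptotic series
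\begin{gather*}
P_{ij}(t)\sim0\quad(i\ne j),\qquad\qquad P_{jj}(t)\sim\frac1{\sqrt{\pi t}}\quad(j>N),\\
P_{jj}(t)\sim\frac1{4\pi t}\Big(1+\sum_{k\ge1}a_k(q_j)t^k\Big)\quad(j\le N),\\
\Tr e^{-tH_0}\sim\frac{\sum\vol M_i}{4\pi t}+\frac{\sum l_j}{\sqrt{4\pi t}}
+\frac{\sum\chi(M_i)}6+\frac n2+\sum_{k\ge1}b_kt^k,
\end{gather*}
with constants $a_k(q_j)$ and $b_k$. For the surfaces see \cite{MP,MS}. For a segment of length $l$, they follow from the formula
\[
\frac1{\sqrt{4\pi t}}\sum_{k\in\mathbb Z}\big(e^{-(x-y+2kl)^2/4t}+e^{-(x+y+2kl)^2/4t}\big)
\]
for the Neumann heat kernel.

\begin{lemma}\label{weyl}
One has
\begin{equation}\label{free}
\Tr R_0^2\sim\frac{\sum\vol M_i}{4\pi z^2}+\frac{\sum l_j}{4z^3}
+\Big(\frac{\sum\chi(M_i)}6+\frac N4\Big)\frac1{z^4}+\sum_{k\ge1}\frac{(k+1)!\,b_k}{z^{2k+4}} .
\end{equation}
Moreover, $Q_{ij}\sim0$ for $i\ne j$, $Q_{jj}\sim1/z$ for $j>N$, and there are constants $\kappa_j$ such that
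\begin{equation}\label{diag}
Q_{jj}\sim\kappa_j-\frac{\lambda}{4\pi}+\sum_{k\ge1}\frac{(k-1)!\,a_k(q_j)}{4\pi z^{2k}}
\qquad\text{for } j\le N .
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transforms of $t\Tr e^{-tH_0}$ and of $P_{ij}(t)$ are $\Tr R_0^2$ and the entries \eqref{entries}, respectively. So Lemma~\ref{watson} gives everything except \eqref{diag}. For $j\le N$, Proposition~\ref{krein} and the semigroup property give
\begin{align*}
-\frac{dQ_{jj}}{ds}=\|G(\cdot,q_j;z)\|^2
&=\int_0^\infty\!\!\int_0^\infty e^{-s(t_1+t_2)}P_{jj}(t_1+t_2)\,dt_1\,dt_2\\
&=\int_0^\infty e^{-st}\,tP_{jj}(t)\,dt .
\end{align*}
By Lemma~\ref{watson},
\[
\partial\Big(Q_{jj}+\frac\lambda{4\pi}\Big)\sim-\sum_{k\ge1}\frac{k!\,a_k(q_j)}{4\pi}\,e^{-k\lambda}.
\]
Hence $Q_{jj}+\lambda/(4\pi)$ has a limit $\kappa_j$, and integration over $(\lambda,\infty)$ yields \eqref{diag}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}

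The determinant $D$ is a polynomial in the entries of $Q$. By Lemmas~\ref{ring} and~\ref{weyl},
\[
D\sim\sum_{k\ge0}p_k(\lambda)z^{-k}
\]
with polynomials $p_k$. They cannot all vanish, because of the lower bound in \eqref{trace}. Let $p=p_\nu$ be the first non-zero one. Then
\begin{equation}\label{factor}
D=z^{-\nu}p(\lambda)(1+u),\qquad u\sim\sum_{k\ge1}\frac{p_{\nu+k}(\lambda)}{p(\lambda)}\,z^{-k},
\end{equation}
and therefore
\begin{equation}\label{w}
w=\frac{\partial D}{D}=-\frac\nu2+\frac{p'(\lambda)}{p(\lambda)}+\frac{\partial u}{1+u}.
\end{equation}
By Lemma~\ref{ring}, $w-\partial w$ has an expansion. Inserting it and \eqref{free} into \eqref{trace} gives the expansion of $\Tr R^2$. The remainder estimate and the uniqueness were noted after Definition~\ref{def}. \qed

\medskip

The last summand in \eqref{w} has no term of order $z^0$. So we have also found, for every Laplace type operator,
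\begin{equation}\label{c4}
c_4=\frac{\sum\chi(M_i)}6+\frac N4-\frac\nu2+\frac{p'}p-\Big(\frac{p'}p\Big)'.
\end{equation}

\section{The case of local boundary conditions}\label{sec4}

\subsection{The first coefficient: proof of Theorem~\ref{main}(b)}

Take $A=1-\Phi$ and $B=\ii(1+\Phi)$. By Lemma~\ref{weyl}, the coefficient of $z^0$ in $Q$ is $\diag(x_1,\dots,x_N,0,\dots,0)$, where $x_j=\kappa_j-\lambda/(4\pi)$. Locality gives
\[
p_0(\lambda)=\prod_{j=1}^Nf_j(x_j),\qquad
f_j(x)=\det\big(A_j-B_j\diag(x,0)\big)=\det A_j+\delta_jx .
\]
Since $A_j-\ii B_j$ is twice the identity, the first column of $A_j-B_j\diag(\ii,0)$ is $(2,0)^T$. Hence $f_j(\ii)=2\big(1-(\Phi_j)_{22}\big)$. This is non-zero, because a unitary $2\times2$ matrix with a diagonal entry equal to $1$ is diagonal. So no $f_j$ vanishes identically, which means that
\[
\nu=0,\qquad \deg p=N_0 .
\]
Thus $p'/p=N_0/\lambda+O(\lambda^{-2})$ and $(p'/p)'=O(\lambda^{-2})$, and \eqref{c4} gives the asserted formula for $c_4$.

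The variable $\lambda$ occurs only in the first $N$ columns of the expansion of $BQ-A$, and there with degree at most one. Hence $\deg p_k\le N$ for all $k$. If $N_0=N$, all the coefficients $p_k/p$ in \eqref{factor} are therefore bounded at infinity. By Lemma~\ref{ring}, \eqref{w} and \eqref{trace}, so are all the $c_j$. \qed

\begin{remark}
The hypothesis $N_0=N$ appears in \cite[subsection~3.3]{PRY}, but not in the comment following \cite[Theorem~1]{PRY}. It cannot be omitted. Take $A_j=1$ and $B_j=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, which corresponds to $\Phi_j=-\ii B_j$ and $N_0=0$. Then $D$ has the same expansion as $\prod_{j\le N}(1-Q_{jj}/z)$, and \eqref{trace} gives $c_5(\lambda)=-3N\lambda/(16\pi)+O(1)$. This example also shows that $\alpha=1$ cannot be allowed in Theorem~\ref{main}(a).
\end{remark}

\subsection{Inverse spectral data: proof of Theorem~\ref{inverse}}\label{ssinv}

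By uniqueness of the expansion, $\Tr R^2$ determines $\sum\vol M_i$, $\sum l_j$ and $c_4$. The coefficient of $1/\lambda$ in $c_4$ is $N=2n$, and the limit of $c_4$ at infinity then gives $\sum\chi(M_i)$. Finally, triangulate the surfaces so that the gluing points are vertices. Each segment adds one edge and no vertex, so the Euler characteristic of the hybrid manifold is $\sum\chi(M_i)-n$. (In \cite{PRY} this last formula is printed with $N$ in place of $n$.) \qed

\end{document}
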